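\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\half}{\tfrac12}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Spectral gaps of Markov maps by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given that, for $1<p<\infty$, a Markov map on a noncommutative probability space has a spectral gap on $L_p$ if and only if it has one on $L_2$. This contains a theorem of Conde-Alonso, Parcet and Ricard, removes its factorizability hypothesis, and bounds the $L_p$ gap from below with the optimal order in $p$.
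\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{Introduction}

A Markov map $T$ on a noncommutative probability space contracts every $L_p$ norm, and its fixed points are the range of a conditional expectation $\E$. Write $c_p$ for the norm of $T$ on the kernel of $\E$ in $L_p$. The inequality $c_p<1$ is called an $L_p$-spectral gap. Conde-Alonso, Parcet and Ricard \cite{CPR} proved that an $L_2$-spectral gap implies an $L_p$-spectral gap for $1<p<\infty$, and that the converse is true for factorizable maps. The purpose of this note is to give a simple proof of their theorem, in the following stronger form. Throughout, $p'$ is the conjugate exponent of $p$ and $p^*=\max\{p,p'\}$.

\begin{ltheorem}\label{main}
Every Markov map $T$ satisfies, for all $1<p<\infty$,
\begin{itemize}
\item[(1)] $1-c_p\geq (1-c_2)/(4p^*)$,
\item[(2)] $c_2^2\leq c_p$.
\end{itemize}
In particular, $T$ has an $L_p$-spectral gap if and only if it has an $L_2$-spectral gap.
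\end{ltheorem}

Part (1) rests on the fact that a positive combination of exponentials is convex. It implies that the deficit in H\"older's inequality for a Markov map changes only by a bounded factor when the exponent moves. We use this for $T$ to go from $p$ to $2$, and for $\E$ to come back. Part (2) is Jensen's inequality for the powers of $T^*T$. It needs no dilation, so it also covers the non-factorizable maps of \cite{HM}.

The proof in \cite{CPR} treats $p<2$ and $p>2$ separately. It uses complex interpolation, operator convexity, Ando's inequality and the H\"older continuity of the noncommutative Mazur maps. For the implication from $L_2$ to $L_p$ there is a shorter proof by complex interpolation, due to Nazarov and presented by Heilman, Mossel and Oleszkiewicz \cite[Proposition 4.1]{HMO}; it is observed in \cite{CPR} that it extends to von Neumann algebras. The proof below uses none of these tools and makes no distinction between the two ranges of $p$. Moreover, both earlier bounds for $1-c_p$ decay at least exponentially as $p\to\infty$, whereas the order $1/p^*$ in (1) is optimal at both ends. As $p\to1$ it agrees with the order $p-1$ found in \cite{CPR}.

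Several ideas are borrowed. The closest precedent for (1) is \cite[Section 2]{HMO}, which obtains the order $1/p^*$ for symmetric semigroups on classical probability spaces. There one passes to a signed power by the Stroock--Varopoulos inequality, applies the $L_2$ gap, and bounds a variance from below by a separate computation. Here one lemma performs both the first and the last step. For the identity map and positive functions that lemma is, up to constants, Aldaz's stability version of H\"older's inequality \cite{Al}; see also the refined Young inequality in \cite{KM}. Sums of exponentials are used in a similar way in \cite{BDR} to prove a quantum Stroock--Varopoulos inequality. The reduction to self-adjoint elements is the standard one, as in \cite{CPR}. Finally, (2) is the classical argument of Krein and Lax for symmetrizable operators \cite{L}, applied to $T^*T$; related statements for normal Markov operators can be found in \cite{Ru}.

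\section{Markov maps and their spectral gaps}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. For $1\leq p<\infty$, the space $L_p(\M)$ is the completion of $\M$ under $\|x\|_p=\tau(|x|^p)^{1/p}$, and $L_\infty(\M)=\M$. We refer to \cite{PX} for H\"older's inequality and duality in these spaces.

\begin{defi}
A Markov map is a linear map $T:\M\to\M$ which is unital, completely positive and preserves $\tau$.
\end{defi}

We recall the standard facts needed to define the gap. A Markov map $T$ extends to a contraction of each $L_p(\M)$, and its fixed points form a von Neumann subalgebra $\N$. The trace preserving conditional expectation $\E$ onto $\N$ is itself a Markov map, and on $L_2(\M)$ it is the orthogonal projection onto $L_2(\N)$.

\begin{defi}
Let $L_p^0(\M)$ be the kernel of $\E$ in $L_p(\M)$ and put
$$
c_p=\sup\big\{\|Tx\|_p\;:\;x\in L_p^0(\M),\ \|x\|_p\leq1\big\}.
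$$
The map $T$ has an $L_p$-spectral gap if $c_p<1$.
\end{defi}

Since $\mathrm{Id}-\E$ is bounded, $\M^0=\{x\in\M:\E x=0\}$ is dense in $L_p^0(\M)$. We may therefore work with bounded elements only.

Let $T^*$ be the adjoint of $T$ on $L_2(\M)$. By duality it maps $\M$ into $\M$ and contracts every $L_p$ norm. A Hilbert space contraction has the same fixed vectors as its adjoint, so $T\E=\E=T^*\E$. Taking adjoints gives $\E T^*=\E=\E T$. Thus $T$ and $T^*$ preserve $\M^0$ and $L_2^0(\M)$.

\section{From an $L_2$-spectral gap to an $L_p$-spectral gap}

We begin with the first half of Theorem \ref{main}.

\begin{thm}\label{forward}
For every Markov map $T$ and every $1<p<\infty$,
$$
1-c_p\geq\frac{1-c_2}{4p^*}.
$$
\end{thm}

One lemma is needed. If $a\in\M$ is self-adjoint, with positive and negative parts $a_\pm$, we write $a^{[t]}=a_+^t-a_-^t$ for its signed power of order $t>0$.

\begin{lemma}\label{deficit}
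Let $S$ be a Markov map and let $a,b\in\M$ be self-adjoint with $\|a\|_1=\|b\|_1=1$. Then the deficit $D_S(t)=1-\tau\big(b^{[1-t]}S(a^{[t]})\big)$ satisfies
$$
\min\{t,1-t\}\,D_S(\half)\leq D_S(t)\leq4D_S(\half),\qquad 0<t<1.
$$
\end{lemma}

\begin{proof}
For $u,v\in\M_+$ put $\phi_{u,v}(t)=\tau(v^{1-t}S(u^t))$. If $u=\sum\lambda_ie_i$ and $v=\sum\mu_jf_j$ are finite spectral decompositions, then
$$
\phi_{u,v}(t)=\sum_{i,j}m_{ij}\,\lambda_i^t\mu_j^{1-t},\qquad m_{ij}=\tau(f_jS(e_i))\geq0,
$$
where $\sum_jm_{ij}=\tau(e_i)$ and $\sum_im_{ij}=\tau(f_j)$. Hence $\phi_{u,v}$ is nonnegative and convex on $(0,1)$, and $\phi_{u,v}(t)\leq t\tau(u)+(1-t)\tau(v)$ by the arithmetic-geometric mean inequality. These properties pass to all $u,v\in\M_+$ by uniform approximation in the spectral theorem.

Now set
$$
h=1-\phi_{a_+,b_+}-\phi_{a_-,b_-},\qquad g=\phi_{a_+,b_-}+\phi_{a_-,b_+}.
$$
Then $h$ is concave, $g\geq0$, $h+g=D_S$ and $h-g=1-\phi_{|a|,|b|}\geq0$. Therefore
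$$
0\leq h\leq D_S\leq2h.
$$
Like any nonnegative concave function on $(0,1)$, $h$ satisfies
$$
2\min\{t,1-t\}\,h(\half)\leq h(t)\leq h(t)+h(1-t)\leq2h(\half).
$$
The last two displays give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
Take $x\in\M^0$ with $\|x\|_p=1$ and $Tx\neq0$. We may suppose that $x$ is self-adjoint: otherwise replace $T$ by $\mathrm{Id}\otimes T$ on $\mathbb{M}_2\otimes\M$ with its normalized trace, and $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. This turns $\E$ into $\mathrm{Id}\otimes\E$ and preserves $\|x\|_p$ and $\|Tx\|_p$. It also preserves $c_2$, because the $L_2$ norm of a matrix is computed entrywise.

The self-adjoint element $y=(Tx/\|Tx\|_p)^{[p-1]}$ satisfies $\|y\|_{p'}=1$ and $\tau(y\,Tx)=\|Tx\|_p$. Form the deficits of $T$ and $\E$ with $a=x^{[p]}$ and $b=y^{[p']}$. Then
$$
D_T(\tfrac1p)=1-\|Tx\|_p,\qquad D_\E(\tfrac1p)=1-\tau(y\,\E x)=1.
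$$
The operator $T-(1-c_2)\E$ acts as $c_2\,\mathrm{Id}$ on $L_2(\N)$ and as $T$ on the invariant orthogonal complement $L_2^0(\M)$, so its norm on $L_2(\M)$ is $c_2$. Testing it on the unit vectors $a^{[1/2]}$ and $b^{[1/2]}$ gives
$$
\big(1-D_T(\half)\big)-(1-c_2)\big(1-D_\E(\half)\big)\leq c_2,
\qquad\text{that is,}\qquad D_T(\half)\geq(1-c_2)D_\E(\half).
$$
Applying Lemma \ref{deficit} first to $T$ and then to $\E$, we conclude that
\[
1-\|Tx\|_p=D_T(\tfrac1p)\geq\frac{1}{p^*}D_T(\half)\geq\frac{1-c_2}{p^*}D_\E(\half)\geq\frac{1-c_2}{4p^*}D_\E(\tfrac1p)=\frac{1-c_2}{4p^*}.\qedhere
\]
\end{proof}

\begin{rk}
If one grants complex interpolation and gives up the optimal order in $p$, there is an independent proof in a few lines. Suppose that $p\neq2$ and $0<c_2<1$ (if $c_2=0$, then $T=\E$). Write $c_2=1/\cosh^2\alpha$ with $\alpha>0$, and consider on the strip $0\leq\operatorname{Re}z\leq1$ the bounded analytic family
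$$
T_z=\E+\cosh^2(\alpha z)\,(T-\E).
$$
For real $s$, the map $T_{is}=\sin^2(\alpha s)\E+\cos^2(\alpha s)T$ contracts $L_1$ and $L_\infty$. The map $T_{1+is}$ contracts $L_2$ by orthogonality, since $|\cosh(\alpha+i\alpha s)|\leq\cosh\alpha$. For $\theta=2/p^*$, the space $L_p$ is isometrically $[L_1,L_2]_\theta$ or $[L_\infty,L_2]_\theta$, see \cite{PX}. So $T_\theta$ contracts $L_p$ by Stein's interpolation argument \cite{S}. On $L_p^0(\M)$ it equals $\cosh^2(\theta\alpha)T$, whence $c_p\leq1/\cosh^2(\theta\alpha)<1$.
\end{rk}

\section{From an $L_p$-spectral gap to an $L_2$-spectral gap}

The second half of Theorem \ref{main} needs no lemma and holds at the endpoints too.

\begin{thm}\label{backward}
For every Markov map $T$ and every $1\leq p\leq\infty$, one has $c_2^2\leq c_p$.
\end{thm}

\begin{proof}
The operator $R=T^*T$ is positive on the Hilbert space $L_2(\M)$. It preserves $\M^0$, and $\|Rz\|_p\leq\|Tz\|_p\leq c_p\|z\|_p$ for $z\in\M^0$. Let $x\in\M^0$ with $\|x\|_2=1$. Jensen's inequality for the spectral measure of $R$ at $x$, followed by H\"older's inequality, gives for all $n\geq1$
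$$
\|Tx\|_2^{2n}=\langle Rx,x\rangle^n\leq\langle R^nx,x\rangle\leq c_p^n\,\|x\|_p\|x\|_{p'}.
$$
The last two norms are finite because $x\in\M$. Taking $n$-th roots and letting $n\to\infty$, we obtain $\|Tx\|_2^2\leq c_p$.
\end{proof}

\section{An example}

Four points suffice to show that Theorem \ref{forward} has the right order in $p$. On $\mathbb{Z}/4\mathbb{Z}$ with the uniform probability, let
$$
Tf(k)=\tfrac12\big(f(k)+f(k+1)\big).
$$
The characters diagonalize $T$, with eigenvalues $1$, $(1\pm i)/2$ and $0$. So the fixed points are the constants and $c_2=2^{-1/2}$. The mean zero functions
$$
f=(1,1,-1,-1),\qquad Tf=(1,0,-1,0),\qquad T^2f=\tfrac12(1,-1,-1,1)
$$
have $L_p$ norms $1$, $2^{-1/p}$ and $2^{-1}$. Hence $c_p\geq\max\{2^{-1/p},2^{-1/p'}\}=2^{-1/p^*}$, and
$$
1-c_p\leq\frac{\log2}{p^*}\leq\frac{3(1-c_2)}{p^*}.
$$
Thus, for each $p$, the constant $1/(4p^*)$ is within a factor $12$ of the best possible one. The same computation gives $c_1=c_\infty=1$, so an $L_2$-spectral gap need not pass to the endpoints.

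\end{document}
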